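\documentclass[11pt]{amsart}

\usepackage{amssymb, enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lr}{\mathfrak{r}}
\newcommand{\ls}{\mathfrak{s}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\lm}{\mathfrak{m}}
\newcommand{\ga}{\mathfrak{g}\otimes A}
\newcommand{\ha}{\mathfrak{h}\otimes A}
\newcommand{\dr}{\Delta_{\mathfrak r}}
\newcommand{\fA}{\mathbf{A}_\lambda}
\newcommand{\U}[1]{\mathbf{U}(#1)}
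\newcommand{\Wl}{W_A^{\mathrm{loc}}}
\newcommand{\Cone}{\textup{($\mathfrak C$1)}}
\newcommand{\Ctwo}{\textup{($\mathfrak C$2)}}
\newcommand{\Gone}{\textup{($\mathfrak G$1)}}
\newcommand{\Gtwo}{\textup{($\mathfrak G$2)}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vspan}{span}

\numberwithin{equation}{section}

\begin{document}

\title[Finiteness of Weyl modules for map superalgebras]{A short proof of the finiteness theorems for Weyl modules of map superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a finite-dimensional simple Lie superalgebra not of type $\lie q(n)$, and let $A$ be a finitely-generated commutative algebra. We give a short proof of the theorem of Bagci, Calixto and Macedo that, for suitable triangular decompositions, global Weyl modules for $\ga$ are finitely generated over their highest-weight algebras. The proof uses only $\lie{sl}(2)$ and the PBW Theorem. It needs a weaker hypothesis, which is also necessary when $A$ is infinite dimensional. The results of the same authors on the dimension of local Weyl modules follow, with two corrections that we show to be unavoidable.
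\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%
\section{Introduction}
%

Weyl modules are the universal integrable highest-weight modules for a map algebra $\ga$, where $A$ is a commutative algebra. Much of their theory rests on two finiteness properties, valid when $A$ is finitely generated. A global Weyl module is finitely generated over a commutative algebra $\fA$ attached to its highest weight, and a local Weyl module is finite dimensional.

For a simple Lie algebra $\g$, the subject began with the work of Chari and Pressley on loop algebras \cite{CP01}. Feigin and Loktev proved the local property for coordinate rings of affine varieties \cite{FL04}. Chari, Fourier and Khandai proved the global one for all finitely-generated $A$ \cite{CFK10}, and an equivariant version is given in \cite{FMS15}.

For a Lie superalgebra, both properties depend on the triangular decomposition. Calixto, Lemay and Savage gave a sufficient condition for the local property in the basic classical case \cite{CLS19}. Bagci, Calixto and Macedo studied both properties for all finite-dimensional simple Lie superalgebras other than $\lie q(n)$; their main results are \cite[Theorems~7.6 and~8.13]{BCM19}. The theory has since been extended to queer and to equivariant map superalgebras \cite{Nay23, LN25}.

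In this paper we obtain the finiteness statements of \cite{BCM19} from one elementary argument, which does not distinguish between the types of $\g$.

\subsection{Main results}

Let $\g = \n^- \oplus \h \oplus \n^+$ be a finite-dimensional simple Lie superalgebra not of type $\lie q(n)$, let $\lr \subseteq \g_{\bar0}$ be its reductive part, and let $x^-_\theta$ be a lowest-weight vector of $\g$. The conditions used in \cite{BCM19} are:
\begin{enumerate}
\item[\Cone] $\n^-_{\bar0} \subseteq \lr$;
\item[\Ctwo] $\n^-_{\bar0} \subseteq \lr$ and the lowest root of $\g$ is a root of $\lr$, that is, $x^-_\theta \in \lr$.
\end{enumerate}
We work instead with two consequences of \Ctwo:
\begin{enumerate}
\item[\Gone] $\lr$ and $\n^+_{\bar0}$ generate $\g_{\bar0}$;
\item[\Gtwo] $\lr$ and $\n^+$ generate $\g$.
\end{enumerate}
Our main result, Theorem~\ref{thm:global}, contains \cite[Theorem~7.6]{BCM19} in full.

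\begin{thm*}
Let $A$ be finitely generated. If \Gone\ and \Gtwo\ hold, and in particular if \Ctwo\ holds, then every global Weyl module $W_A(\lambda)$ is a finitely-generated right $\fA$-module.
\end{thm*}

When $A$ is infinite dimensional, \Gone\ and \Gtwo\ are also necessary (Corollary~\ref{cor:iff}). In Section~\ref{S:local} we deduce the following result, Theorem~\ref{thm:local}. Here $w_\psi^\g$ consists of the $x \in \g$ such that $x \otimes A$ kills the generator of the local Weyl module $\Wl(\psi)$.

\begin{thm*}
Let $A$ be finitely generated and infinite dimensional, and assume that $\Wl(\psi) \ne 0$.
\begin{enumerate}[leftmargin=*]
\item For $\g$ basic classical of type II, $\dim \Wl(\psi) < \infty$.
\item For $\g$ basic classical of type I, $\dim \Wl(\psi) = \infty$ exactly when the triangular decomposition is parabolic.
\item Let $\g$ be $\lie p(n)$, or of Cartan type and satisfying \Gone. If $x^-_\theta \in \U\lr \cdot w_\psi^\g$, then $\dim \Wl(\psi) < \infty$.
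\item For every $\g$, if the triangular decomposition is parabolic, then $\dim \Wl(\psi) = \infty$.
\end{enumerate}
\end{thm*}

This is \cite[Theorem~8.13]{BCM19} with two added hypotheses: $\Wl(\psi) \ne 0$, and \Gone\ in the Cartan case of (3). The statement is false without either of them. The first only excludes a degenerate case (Example~\ref{ex:zero}). The second is needed already for $\g = W(3)$ (Example~\ref{ex:W3}).

The proof of the global theorem in \cite{BCM19} uses Garland's identity \cite{Gar78}, an induction on the generators of $A$, the corresponding theorem of \cite{CFK10} for $\lr \otimes A$, and further inductions along the PBW filtration. The local theorem is proved there separately. We need none of these steps. We extend scalars to $\fA$ and show that each $a \in A$ satisfies a monic equation on $W_A(\lambda)$. For a simple root vector of $\lr$ this follows from one commutator formula, and it passes to brackets because a product of monic polynomials is monic. Only finitely many operators then remain, and local nilpotence finishes the proof.

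The closest earlier argument is that of Feigin and Loktev \cite[\S1.3]{FL04} for local Weyl modules of semisimple Lie algebras, which has super analogues in \cite{CLS19, BCM19}. They apply raising operators to the integrability relation and multiply ideals of $A$ along brackets. We borrow both ideas, with monic polynomials over $\fA$ in place of ideals of points; this is what makes them apply to global modules. Lemma~\ref{lem:sl2} is a known consequence of Garland's identity (compare \cite{CP01}), proved here directly. Lemma~\ref{lem:nil} adapts the usual conjugation argument for integrable modules \cite[Chapter~3]{Kac90}. The induced modules in Lemma~\ref{lem:ind} are used in \cite{BCM19} in the parabolic case.

%
\section{Preliminaries}
%

We work over an algebraically closed field $\Bbbk$ of characteristic zero. The letter $A$ denotes a nonzero finitely-generated commutative associative unital $\Bbbk$-algebra. The bracket of $\ga$ is $[x \otimes a, y \otimes b] = [x,y] \otimes ab$, and we identify $\g$ with $\g \otimes 1$.

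Let $\g$ be as in the introduction. Its reductive part $\lr$ is the degree-zero component $\g_0$ if $\g$ is of Cartan type, and is $\g_{\bar0}$ otherwise. Fix a Cartan subalgebra $\h \subseteq \lr$, which acts diagonalizably on $\g$, and a triangular decomposition $\g = \n^- \oplus \h \oplus \n^+$. Thus $\n^\pm$ are $\h$-stable subalgebras consisting of $\ad$-nilpotent elements, and they induce a triangular decomposition of $\lr$. Let $\dr$ be the corresponding set of simple roots of $\lr$. For $\alpha \in \dr$, fix an $\lie{sl}(2)$-triple $(x_\alpha, x_\alpha^-, h_\alpha)$ in $\lr$, with $x_\alpha \in \n^+$.

Let $X^+$ be the set of highest weights of finite-dimensional irreducible $\g$-modules. Equivalently, $\lambda \in X^+$ if some finite-dimensional $\g$-module has a nonzero vector of weight $\lambda$ killed by $\n^+$. In this case each $\lambda(h_\alpha)$ is a nonnegative integer. We recall two standard facts.

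\begin{lemma} \label{lem:std}
Let $M$ be a $\ga$-module.
\begin{enumerate}[leftmargin=*]
\item Let $x \in \g_{\bar0}$ be $\ad$-nilpotent and let $a \in A$. If a power of $x \otimes a$ kills a generator of $M$, then $x \otimes a$ is locally nilpotent on $M$.
\item If $x_\alpha^-$ is locally nilpotent on $M$, and $v \in M$ is a nonzero vector of weight $\lambda$ with $x_\alpha v = 0$, then $(x_\alpha^-)^{\lambda(h_\alpha)+1} v = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put $z = x \otimes a$. The derivation $\ad z$ of $\U\ga$ is locally nilpotent, and $z^k u = \sum_j \binom kj (\ad z)^j(u)\, z^{k-j}$ for $u \in \U\ga$. For (2), note that $v$ generates a finite-dimensional highest-weight $\lie{sl}(2)$-module.
\end{proof}

%
\section{Triangular decompositions}
%

Let $\ls$ be the subalgebra generated by $\lr$ and $\n^+$, and let $\lt$ be the subalgebra generated by $\lr$ and $\n^+_{\bar0}$. Then \Gone\ says that $\lt = \g_{\bar0}$, and \Gtwo\ says that $\ls = \g$. As in \cite{BCM19}, the triangular decomposition is called \emph{parabolic} if $\lr + \n^+$ is a proper subalgebra of $\g$. In that case $\ls = \lr + \n^+$, so \Gtwo\ fails.

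\begin{prop} \label{prop:cond}
\begin{enumerate}[leftmargin=*]
\item \label{cond1} Condition \Cone\ implies \Gone. Both hold if $\g$ is not of Cartan type.
\item \label{cond2} If $x_\theta^- \in \ls$, then \Gtwo\ holds. In particular, \Ctwo\ implies \Gone\ and \Gtwo.
\item \label{cond3} If $\g$ is basic classical of type II, then \Gtwo\ holds. If $\g$ is basic classical of type I, then \Gtwo\ holds unless the triangular decomposition is parabolic.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{cond1} Under \Cone\ we have $\g_{\bar0} = \lr + \n^+_{\bar0}$. Outside Cartan type, $\g_{\bar0} = \lr$.

\eqref{cond2} By simplicity and the PBW Theorem, $\g = \U\g \cdot x_\theta^- = \U{\n^+} \cdot x_\theta^- \subseteq \ls$.

\eqref{cond3} Here $\lr = \g_{\bar0}$, and $\ls_{\bar1}$ is an $\lr$-submodule of $\g_{\bar1}$ containing $\n^+_{\bar1}$. Also $\dim \n^+_{\bar1} = \frac12 \dim \g_{\bar1}$, as roots come in opposite pairs. In type II, the module $\g_{\bar1}$ is irreducible, so $\ls = \g$. In type I, it is the sum of two irreducible modules of equal dimension (see \cite{Kac77}). So either $\ls = \g$, or $\ls_{\bar1} = \n^+_{\bar1}$. In the second case $\lr + \n^+ = \ls$ is a proper subalgebra.
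\end{proof}

%
\section{Global Weyl modules}
%

We define global Weyl modules by generators and relations, as in \cite{CP01} and \cite[Proposition~5.5]{BCM19}.

\begin{defn}[Global Weyl module]
For $\lambda \in X^+$, let $W_A(\lambda)$ be the $\ga$-module generated by an even vector $w$ subject to
\begin{equation} \label{eq:rel}
(\n^+ \otimes A) w = 0, \qquad hw = \lambda(h) w, \qquad (x_\alpha^-)^{\lambda(h_\alpha)+1} w = 0 \qquad (h \in \h,\ \alpha \in \dr).
\end{equation}
Let $\fA$ be the quotient of the commutative algebra $\U\ha$ by the annihilator of $w$.
\end{defn}

Fix $\lambda$ and write $W = W_A(\lambda)$. For $u \in \U\ha$, the vector $uw$ clearly satisfies the first two relations in \eqref{eq:rel}, and it satisfies the third by Lemma~\ref{lem:std}. Hence $(u'w)u = u'uw$, for $u' \in \U\ga$, defines a right action of $\fA$ on $W$ that commutes with $\ga$.

Put $B = A \otimes \fA$. The two actions combine into an $\fA$-linear action of $\g \otimes B$ on $W$. We write $x(b)$ for the operator given by $x \otimes b$, so that
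\[
[x(b), y(c)] = [x,y](bc), \qquad \n^+(B)\, w = 0, \qquad \h(B)\, w \subseteq w\fA .
\]
For a polynomial $P \in \fA[T]$ and $a \in A$, we regard $P(a)$ as an element of $B$.

\begin{lemma} \label{lem:sl2}
For $\alpha \in \dr$ and $a \in A$, there is a monic $P \in \fA[T]$ such that $x_\alpha^-(P(a)B)\, w = 0$.
\end{lemma}

\begin{proof}
Write $(e,f,h) = (x_\alpha, x_\alpha^-, h_\alpha)$ and $m = \lambda(h)$. The operators $f(b)$ commute with each other. Moving $e(a)$, and then $h$, to the right gives
\[
e(a) \prod_{j=0}^{k} f(a^{i_j})\, w
= \sum_{r} \Big( \prod_{j \ne r} f(a^{i_j}) \Big) h(a^{i_r+1})\, w
\; - \; 2 \sum_{r<s} f(a^{i_r+i_s+1}) \prod_{j \ne r,s} f(a^{i_j})\, w .
\]
Each term on the right has one $f$-factor fewer than the left side. In the first sum, $h(a^{i_r+1})$ only contributes a coefficient in $\fA$, and the total exponent of $a$ in the $f$-factors does not increase. In each of the $\binom{k+1}{2}$ terms of the second sum, it increases by exactly one.

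Use this rule $m$ times to expand $e(a)^m f(1)^{m+1} w = 0$. The result is an $\fA$-linear relation among the vectors $f(a^i) w$, $0 \le i \le m$. The exponent $m$ is reached only by choosing the second sum at every step, so the coefficient of $f(a^m)w$ is $\prod_{k=1}^m (-2)\binom{k+1}{2} \ne 0$. Thus $f(P(a)) w = 0$ for a monic $P$ of degree $m$. Finally, for $b \in B$ we have $h(b) w \in w\fA$, and so $-2 f(P(a)b)\, w = [h(b), f(P(a))]\, w = 0$.
\end{proof}

\begin{lemma} \label{lem:integral}
Assume \Gtwo. For each $a \in A$, there is a monic $P \in \fA[T]$ such that $\g \otimes P(a)B$ annihilates $W$.
\end{lemma}

\begin{proof}
Let $\lm$ be the subalgebra generated by $\n^+$ and the $x_\alpha^-$, $\alpha \in \dr$. It is $\h$-stable, so $\h + \lm = \ls = \g$. Hence $\g = [\g,\g] \subseteq \lm$.

Say that a monic polynomial $P$ \emph{serves} for a homogeneous $x \in \g$ if $x(P(a)B)\, w = 0$. The polynomial $1$ serves for the elements of $\n^+$, and Lemma~\ref{lem:sl2} provides a polynomial for each $x_\alpha^-$. If $P$ serves for $x$ and $Q$ serves for $y$, then $PQ$ serves for $[x,y]$, because
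\[
[x,y]\big(P(a)Q(a)b\big) = \big[x(P(a)),\, y(Q(a)b)\big].
\]
So every element of some basis of $\g = \lm$ is served by a monic polynomial. If $P$ is the product of these polynomials, then $\g \otimes P(a)B$ kills $w$. Being an ideal of $\g \otimes B$, it kills $W$.
\end{proof}

Let $N$ be the set of $\ad$-nilpotent $y \in \g_{\bar0}$ such that $y(a)$ is locally nilpotent on $W$ for all $a \in A$.

\begin{lemma} \label{lem:nil}
If \Gone\ holds, then $\g_{\bar0} = \h + \vspan N$.
\end{lemma}

\begin{proof}
Let $x \in \g_{\bar0}$ be $\ad$-nilpotent and locally nilpotent on $W$. For $c \in \Bbbk$ we have
\[
\exp(cx)\, y(a) \exp(-cx) = \big(\exp(c \ad x)\, y\big)(a),
\]
so $\exp(c \ad x)$ preserves $N$. Taking the coefficient of $c$, we see that $\ad x$ preserves $\vspan N$.

This applies to every $x \in N$, so $\vspan N$ is a subalgebra. By Lemma~\ref{lem:std}, it also applies to $x = x_\alpha^-$, and $\n^+_{\bar0} \subseteq N$. Hence $\vspan N$ contains $[x_\alpha^-, [x_\alpha^-, x_\alpha]] = -2x_\alpha^-$. It therefore contains the subalgebra generated by $\n^+_{\bar0}$ and the $x_\alpha^-$. That subalgebra is $\h$-stable, so its sum with $\h$ is $\lt = \g_{\bar0}$.
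\end{proof}

We can now prove the main result.

\begin{thm} \label{thm:global}
If \Gone\ and \Gtwo\ hold, then $W_A(\lambda)$ is a finitely-generated right $\fA$-module for every $\lambda \in X^+$. In particular, this is the case if \Ctwo\ holds.
\end{thm}

\begin{proof}
Let $a_1, \dotsc, a_t$ generate $A$, and choose $P_i$ for $a_i$ as in Lemma~\ref{lem:integral}. Modulo the ideal generated by the $P_i(a_i)$, the algebra $B$ is spanned over $\fA$ by the finitely many monomials $a_1^{k_1} \dotsm a_t^{k_t}$ with $k_i < \deg P_i$. So the image of $\g \otimes B$ in $\End_{\fA}(W)$ is spanned over $\fA$ by finitely many operators $z_1, \dotsc, z_\ell$ of the form $y(a)$, with $a \in A$. By Lemma~\ref{lem:nil}, we may take each $y$ in $\g_{\bar1}$, in $N$, or in $\h$. List those with $y \in \h$ last.

This image is closed under brackets. The straightening argument of the PBW Theorem therefore shows that $W$ is spanned over $\fA$ by the vectors
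\[
z_1^{n_1} \dotsm z_\ell^{n_\ell}\, w, \qquad \textup{with $n_i \le 1$ whenever $z_i$ is odd}.
\]
The factors coming from $\h$ preserve $w\fA$, so we may omit them. Every other even $z_i$ is locally nilpotent. Choosing the exponents from right to left, we see that only finitely many of the remaining vectors are nonzero. This proves the first assertion, and the second follows from Proposition~\ref{prop:cond}\eqref{cond2}.
\end{proof}

The proof used simplicity only through $\g = [\g,\g]$ and Proposition~\ref{prop:cond}. Thus the first assertion also holds for $\lie{sl}(n,n)$, $n \ge 2$. When $\g$ is a simple Lie algebra, both conditions are automatic and we recover \cite[Theorem~2(i)]{CFK10}.

%
\section{Local Weyl modules} \label{S:local}
%

In this section $\psi \in (\ha)^*$ and $\lambda = \psi|_\h \in X^+$.

\begin{defn}[Local Weyl module]
Let $\Wl(\psi)$ be the $\ga$-module generated by an even vector $w_\psi$ subject to the relations \eqref{eq:rel} and to $z w_\psi = \psi(z) w_\psi$ for $z \in \ha$. Put $w_\psi^\g = \{ x \in \g \mid (x \otimes A) w_\psi = 0 \}$.
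\end{defn}

\begin{cor} \label{cor:local}
If \Gone\ and \Gtwo\ hold, then $\Wl(\psi)$ is finite dimensional.
\end{cor}

\begin{proof}
Extend $\psi$ to a character of $\U\ha$. The surjection $\pi \colon W_A(\lambda) \to \Wl(\psi)$ with $\pi(w) = w_\psi$ satisfies $\pi(vu) = \psi(u)\pi(v)$ for $v \in W_A(\lambda)$ and $u \in \U\ha$. It therefore maps a finite set of $\fA$-generators to a spanning set over $\Bbbk$. So the claim follows from Theorem~\ref{thm:global}.
\end{proof}

\begin{lemma} \label{lem:ind}
Assume that $\Wl(\psi) \ne 0$. Then $w_\psi^\g \subseteq \ls$ and $\dim \Wl(\psi) \ge \dim \big( (\g/\ls) \otimes A \big)$.
\end{lemma}

\begin{proof}
All the defining relations lie in $\U{\ls \otimes A}$. Hence $\Wl(\psi) = \U\ga \otimes_{\U{\ls \otimes A}} V$, where $V$ is the $\ls \otimes A$-module with the same presentation. The generator of $V$ is nonzero. By the PBW Theorem, $z \mapsto z w_\psi$ induces an injective map $(\g/\ls) \otimes A \to \Wl(\psi)/(1 \otimes V)$. Both claims follow.
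\end{proof}

\begin{thm} \label{thm:local}
Let $A$ be infinite dimensional, and assume that $\Wl(\psi) \ne 0$.
\begin{enumerate}[leftmargin=*]
\item \label{loc1} For $\g$ basic classical of type II, $\dim \Wl(\psi) < \infty$.
\item \label{loc2} For $\g$ basic classical of type I, $\dim \Wl(\psi) = \infty$ exactly when the triangular decomposition is parabolic.
\item \label{loc3} Let $\g$ be $\lie p(n)$, or of Cartan type and satisfying \Gone. If $x^-_\theta \in \U\lr \cdot w_\psi^\g$, then $\dim \Wl(\psi) < \infty$.
\item \label{loc4} For every $\g$, if the triangular decomposition is parabolic, then $\dim \Wl(\psi) = \infty$.
\end{enumerate}
\end{thm}

\begin{proof}
In the parabolic case $\ls \ne \g$, so Lemma~\ref{lem:ind} gives \eqref{loc4} and one half of \eqref{loc2}. In the remaining cases \Gone\ holds, by hypothesis or by Proposition~\ref{prop:cond}\eqref{cond1}. By Corollary~\ref{cor:local}, it suffices to check \Gtwo. For \eqref{loc1} and \eqref{loc2}, this is Proposition~\ref{prop:cond}\eqref{cond3}. For \eqref{loc3}, Lemma~\ref{lem:ind} gives $x_\theta^- \in \U\lr \cdot \ls = \ls$, and Proposition~\ref{prop:cond}\eqref{cond2} applies.
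\end{proof}

The rest of the paper shows that our hypotheses cannot be removed. It is not needed for the proofs above.

\begin{ex} \label{ex:zero}
Choose $\psi$ with $\psi|_\h = 0$ and $\psi(h_\alpha \otimes a) \ne 0$ for some $\alpha \in \dr$ and $a \in A$. This is possible whenever $A \ne \Bbbk$. Then $x_\alpha^- w_\psi = 0$, so $0 = (x_\alpha \otimes a) x_\alpha^- w_\psi = \psi(h_\alpha \otimes a) w_\psi$. Hence $\Wl(\psi) = 0$ for every triangular decomposition. So parts \eqref{loc2} and \eqref{loc4} require the assumption $\Wl(\psi) \ne 0$.
\end{ex}

\begin{prop} \label{prop:necessary}
If \Gone\ fails, then $\Wl(\psi)$ is infinite dimensional for some $\psi$ with $\psi|_\h \in X^+$.
\end{prop}

\begin{proof}
Consider the $\g$-modules induced from trivial modules
\[
M = \U\g \otimes_{\U\lt} \Bbbk \qquad \textup{and} \qquad \overline M = \U\g \otimes_{\U{\g_{\bar0}}} \Bbbk .
\]
The second is a finite-dimensional quotient of the first. Let $E = \U{\n^+} (1 \otimes 1) \subseteq M$. Since $\n^+_{\bar0} \subseteq \lt$, the PBW Theorem shows that $E \cong \Lambda(\n^+_{\bar1})$ as a vector space, and that $E$ maps injectively to $\overline M$.

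By Lemma~\ref{lem:std}, applied with $A = \Bbbk$, the $x_\alpha^-$ and the even elements of $\n^+$ are locally nilpotent on $M$. So is every odd $x \in \n^+$, since $x^2 = \frac12[x,x]$. Thus all homogeneous elements of $\n^+$ are nilpotent on $E$. By Engel's Theorem for Lie superalgebras (see \cite{Sch79}), they have a nonzero common kernel in $E$. This kernel is graded and $\h$-stable, so it contains a homogeneous vector $v \ne 0$ of some weight $\lambda$. The image of $v$ in $\overline M$ is nonzero, so $\lambda \in X^+$. By Lemma~\ref{lem:std}, we have $(x_\alpha^-)^{\lambda(h_\alpha)+1} v = 0$ for $\alpha \in \dr$.

Now take $y \in \g_{\bar0} \setminus \lt$. The associated graded module of $M$ for the PBW filtration is the supersymmetric algebra of $\g/\lt$, on which multiplication by the even element $y$ is injective. Hence the vectors $y^k v$, $k \ge 0$, are linearly independent.

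Finally, choose an algebra homomorphism $\chi \colon A \to \Bbbk$ and let $x \otimes a$ act on $M$ as $\chi(a)x$. Up to a change of parity, the infinite-dimensional module $\U\g v$ is a quotient of $\Wl(\lambda \otimes \chi)$.
\end{proof}

\begin{cor} \label{cor:iff}
If $A$ is infinite dimensional, the following are equivalent:
\begin{enumerate}[leftmargin=*, label=\textup{(\alph*)}]
\item \Gone\ and \Gtwo\ hold;
\item every global Weyl module $W_A(\lambda)$ is finitely generated over $\fA$;
\item every local Weyl module $\Wl(\psi)$ is finite dimensional.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:global} gives (a)$\Rightarrow$(b), and the proof of Corollary~\ref{cor:local} gives (b)$\Rightarrow$(c). Assume (c). Proposition~\ref{prop:necessary} yields \Gone. The module $\Wl(0)$ is nonzero, as it maps onto the trivial module, so Lemma~\ref{lem:ind} yields \Gtwo.
\end{proof}

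\begin{ex} \label{ex:W3}
Let $\g = W(3) = \g_{-1} \oplus \g_0 \oplus \g_1 \oplus \g_2$ be the Lie superalgebra of superderivations of the exterior algebra on $\xi_1, \xi_2, \xi_3$. Take the triangular decomposition defined by $h = \xi_1\partial_1 - 2\xi_2\partial_2 - 5\xi_3\partial_3$. The eigenvalues of $\ad h$ on the root spaces are
\[
\g_{-1}\colon\ -1,\ 2,\ 5; \qquad
\g_0\colon\ \pm3,\ \pm6; \qquad
\g_1\colon\ 4,\ 1,\ -2,\ -5,\ -8; \qquad
\g_2\colon\ -1,\ -4,\ -7.
\]
So $h$ is regular. The eigenvalue $-8$ belongs to $x_\theta^- = \xi_2\xi_3\partial_1$, and the eigenvalue $4$ belongs to $\xi_1\xi_2\partial_3 \in \n^+$. Since
\[
[\xi_3\partial_1, [\xi_3\partial_1, \xi_1\xi_2\partial_3]] = 2\, \xi_2\xi_3\partial_1
\]
and $\n^+ \subseteq w_\psi^\g$, we have $x_\theta^- \in \U\lr \cdot w_\psi^\g$ for every $\psi$. However, $\g_2 \subseteq \n^-$, so $\lt = \g_0 \ne \g_{\bar0}$. By Proposition~\ref{prop:necessary}, some $\Wl(\psi)$ is infinite dimensional. Explicitly, one can take
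\[
v = \partial_2 \cdot \partial_3 \cdot (\xi_1\xi_2\partial_2) \cdot (\xi_1\xi_3\partial_3) \cdot (\xi_1\xi_2\partial_3) \otimes 1 \ \in\ \U\g \otimes_{\U{\g_0}} \Bbbk ,
\]
which is killed by $\n^+$ because its $h$-eigenvalue, $13$, is the largest one in this module.

Thus Theorem~\ref{thm:local}\eqref{loc3} is false without \Gone. This decomposition is not parabolic and does not satisfy \Cone, so it also provides the example sought in \cite[Example~4.7]{BCM19}.
\end{ex}

\begin{rmk}
For a fixed $\lambda$, the failure just described can occur only if it already occurs for $A = \Bbbk$. More precisely, let $\g$ be of Cartan type and suppose that the generalized Kac module $W_\Bbbk(\lambda)$ is finite dimensional. Then, for this $\lambda$, condition \Gone\ can be omitted from Theorems~\ref{thm:global} and~\ref{thm:local}\eqref{loc3}.

It suffices to prove the conclusion of Lemma~\ref{lem:nil}. Its proof shows, without using \Gone, that $\vspan N$ is a subalgebra containing $\lr' = [\lr,\lr]$. Let $E \subseteq \g_{\bar0}$ be an irreducible $\lr$-submodule on which $\lr'$ acts nontrivially, with highest-weight vector $x$. Since $x$ has nonzero weight and $\U\g w$ is finite dimensional, $x$ is $\ad$-nilpotent and a power of $x$ kills $w$. So $\ad x$ preserves $\vspan N$, by the same proof. Then $0 \ne [x, \lr'] \subseteq E \cap \vspan N$, and hence $E \subseteq \vspan N$. Finally, the $\lr'$-invariants of $\g_{\bar0}$ lie in $\h$. Indeed, let $V$ be the natural $\lr'$-module and let $k > 0$ be even. In types $W$, $S$ and $\tilde S$, the component $\g_k$ embeds in $\Lambda^{k+1} V \otimes V^*$. In type $H$, it is zero or is $\Lambda^{k+2} V$ with $k + 2 < \dim V$. None of these modules has nonzero invariants.
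\end{rmk}

\end{document}
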